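\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\At}{\mathit{At}}
\newcommand{\lm}{\mathit{lm}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\n}{\mathbf{not}}
\newcommand{\MM}{{\cal M}}
\newcommand{\SPM}{{\cal SP}}
\newcommand{\STM}{{\cal ST}}
\newcommand{\HH}{{\cal H}}
\newcommand{\NN}{{\cal N}}
\newcommand{\AL}{{\cal A}}
\newcommand{\lar}{\leftarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large\bf A short proof of the fixed-parameter classification\\
of semantics for logic programs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lonc and Truszczy\'nski classified the complexity of deciding whether a
propositional logic program has a model, a supported model or a stable model
with at most, exactly or at least $k$ true atoms, or false atoms. They treated
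Horn, purely negative and arbitrary programs, with $k$ as the parameter. We give
a short proof of the whole classification.

The main upper bounds come from two encodings, one by a list of rule bodies and
one by the gaps between the atoms of a model. Most lower bounds come from one
program that places $k$ rooks on a board. The same arguments settle the three
cases for which only bounds were given. Deciding whether a Horn program has a
supported model of size exactly $k$ is W[1]-complete. Deciding whether a program
has a stable model with at most $k$, or exactly $k$, false atoms is
W[P]-complete.
\end{abstract}

\section{Introduction}
\label{intro}

This paper concerns the existence of models of a logic program that have few
true atoms or few false atoms. Our aim is a simple proof of the classification
of these problems due to Lonc and Truszczy\'nski \cite{lt}, whose notation we
keep.

Let $\cal C$ be one of the classes $\HH$, $\NN$ and $\AL$ of Horn, purely
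negative and all finite propositional programs. Let $\cal D$ be one of the
classes $\MM$, $\SPM$ and $\STM$ of all, supported and stable models. Let
$\Delta$ be one of the relations $\leq$, $=$ and $\geq$. Each of the following
problems takes a program $P\in{\cal C}$, with atom set $\At(P)$, and a parameter
$k\geq 0$.
\begin{description}
\item[${\cal D}_\Delta({\cal C})$:] Is there a model $M$ of $P$ in $\cal D$
with $|M|\ \Delta\ k$?
\item[${\cal D}'_\Delta({\cal C})$:] Is there a model $M$ of $P$ in $\cal D$
with $|\At(P)\setminus M|\ \Delta\ k$?
\end{description}
We measure their complexity by the classes
${\rm W[1]}\subseteq{\rm W[2]}\subseteq{\rm W[3]}\subseteq{\rm W[P]}$ of Downey
and Fellows \cite{df}. Reductions are the usual many-one ones: they run in time
$f(k)$ times a polynomial in the input size, and the new parameter is at most
$g(k)$, for computable $f$ and $g$.

\begin{theorem}\label{main}
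The problems ${\cal D}_\Delta({\cal C})$ and ${\cal D}'_\Delta({\cal C})$ have
the complexities listed in Tables \ref{t1}--\ref{t3}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & $\HH$ & $\NN$ & $\AL$\\ \hline\hline
$\MM$ & P & P & P\\ \hline
$\MM'$ & P & W[1]-c & NP-c\\ \hline
$\SPM$, $\SPM'$, $\STM$, $\STM'$ & P & NP-c & NP-c\\ \hline
\end{tabular}
\caption{At least $k$ true atoms, or at least $k$ false atoms.}
\label{t1}

\bigskip
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 & $\HH_\leq$ & $\HH_=$ & $\NN_\leq$ & $\NN_=$ & $\AL_\leq$ & $\AL_=$\\
\hline\hline
$\MM$ & P & W[1]-c & W[2]-c & W[2]-c & W[2]-c & W[2]-c\\ \hline
$\SPM$ & P & W[1]-c$^*$ & W[2]-c & W[2]-c & W[2]-c & W[2]-c\\ \hline
$\STM$ & P & P & W[2]-c & W[2]-c & W[2]-c & W[2]-c\\ \hline
\end{tabular}
\caption{Small models: at most or exactly $k$ true atoms.}
\label{t2}

\bigskip
\begin{tabular}{|c||c|c|c|c|c|c|}
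\hline
 & $\HH_\leq$ & $\HH_=$ & $\NN_\leq$ & $\NN_=$ & $\AL_\leq$ & $\AL_=$\\
\hline\hline
$\MM'$ & P & W[2]-c & P & W[1]-c & P & W[2]-c\\ \hline
$\SPM'$ & P & W[3]-c & W[2]-c & W[2]-c & W[3]-c & W[3]-c\\ \hline
$\STM'$ & P & P & W[2]-c & W[2]-c & W[P]-c$^*$ & W[P]-c$^*$\\ \hline
\end{tabular}
\caption{Large models: at most or exactly $k$ false atoms.}
\label{t3}
\end{table}

In the tables, ``-c'' stands for ``-complete'', and P means polynomial time with
$k$ in the input. An entry NP-c means NP-completeness for every fixed $k\geq 0$,
except that $\MM'_\geq(\AL)$ requires $k\geq 1$ and is trivial for $k=0$. The
unstarred entries are those of \cite{lt}. For the starred ones, that paper shows
that $\SPM_=(\HH)$ is W[1]-hard and in W[2], and that $\STM'_\leq(\AL)$ and
$\STM'_=(\AL)$ are W[3]-hard. Theorem \ref{main} implies these bounds.

The heaviest arguments in \cite{lt} are upper bounds. There are separate
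encodings for small models of Horn programs, for small supported models, and for
large supported models of purely negative programs (Theorems 4.3, 4.6 and 5.10;
numbers refer to the arXiv version). The first and the last control the size of
a model by making $2^k$ copies of each atom. Small stable models need a further
reduction, imported from \cite{tru}, and an auxiliary program is used to pass
from $\leq$ to $=$. Three observations let us do without this apparatus.
\begin{enumerate}
\item Support and stability are certified by a list of true rule bodies. If the
list has a prescribed length, its contribution to the size of a model is known
in advance. One formula then covers small supported models, small stable models
and large models of purely negative programs (Lemma \ref{list}).
\item A set lies inside a $k$-element set $M$ of integers exactly when it misses
the $k+1$ gaps of $M$. This makes all conditions on a Horn program ternary,
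including support (Lemma \ref{horn}).
\item A maximal placement of rooks on a board with $k$ columns and more than $k$
rows selects exactly $k$ rows. A program describing such placements has a fixed
number of false atoms, so it serves for $\leq$ and $=$ at once. It yields
hardness for NP, W[2], W[3] and W[P] (Lemmas \ref{rook} and \ref{select}).
\end{enumerate}

Several ingredients are borrowed. From \cite{lt} we take the rules of Lemma
\ref{cnf} (their Theorems 3.3 and 4.9), the use of subsets of bodies and of the
bound $2^k$ (Theorems 4.3 and 5.10), and the two programs associated with kernels
of a digraph (Lemma 5.11). Our board refines the selection rules of their
Theorems 4.4 and 5.7, which constrain columns only, and our W[3]-hardness
argument streamlines their Theorem 5.4. Ordering derivations to express
stability goes back at least to \cite{fag,bd}. Gaps in a linear order are used
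to express non-membership in \cite{df2,fg}. Letting one atom derive all the
others is the saturation device familiar from \cite{eg} and from the
W[P]-hardness of Minimum Axiom Set (see \cite{df}).

Later work studies the size of a stable model jointly with other parameters
\cite{fkw}. We know of no other proof of the full classification and of no
earlier determination of the starred entries. We use no result of \cite{lt} or
\cite{tru}, and no machine or model-checking characterization of the W
hierarchy. From complexity theory we need only the standard complete problems
recalled in Theorem \ref{base}.

Section \ref{prel} contains the definitions and the constructions shared by the
three tables. Sections \ref{geq}, \ref{small} and \ref{large} then complete
Tables \ref{t1}, \ref{t2} and \ref{t3}, in this order.

\section{Preliminaries}
\label{prel}

A {\em program} $P$ is a finite set of rules $h\lar B$. The {\em head} $h$ is an
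atom, and the {\em body} $B$ is a set of literals $a$ and $\n(a)$, read as their
conjunction. A program is {\em Horn} if its bodies contain only atoms, and
{\em purely negative} if they contain only negated atoms. We write $\pr(P)$ for
the CNF formula with one clause $B\Rightarrow h$ for each rule. For a set $B$ of
literals and for $M\subseteq\At(P)$ we put
\[
\hd(B)=\{h\colon (h\lar B)\in P\},\qquad
T_P(M)=\bigcup\{\hd(B)\colon B\mbox{ is true in }M\}.
\]
The set $M$ is a {\em model} of $P$ if $T_P(M)\subseteq M$, that is, if it
satisfies $\pr(P)$. It is a {\em supported model} if $T_P(M)=M$.

The {\em reduct} $P^M$ results from deleting the rules that contain some $\n(a)$
with $a\in M$, and then all remaining negated atoms. It is a Horn program, so it
has a least model $\lm(P^M)$, obtained by deriving atoms one at a time. The set
$M$ is {\em stable} if $M=\lm(P^M)$ \cite{gl}. Stable models are supported. If
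$P$ is purely negative, then $\lm(P^M)=T_P(M)$, and the two notions agree.

A formula is {\em 3-normalized} if it is a conjunction of disjunctions of
conjunctions of literals. A CNF or 3-normalized formula is {\em monotone} if all
its literals are positive, and {\em antimonotone} if all are negative. The
{\em weighted satisfiability} problem asks whether a given formula or circuit
has a model with exactly $k$ true atoms, where $k$ is the parameter.

\begin{theorem}[\cite{df}]\label{base}
Weighted satisfiability is
\begin{enumerate}
\item in {\rm W[1]} for CNF formulas with at most three literals per clause, and
{\rm W[1]}-hard for antimonotone CNF formulas;
\item in {\rm W[2]} for CNF formulas, and {\rm W[2]}-hard for monotone CNF
formulas;
\item in {\rm W[3]} for 3-normalized formulas, and {\rm W[3]}-hard for
antimonotone 3-normalized formulas;
\item {\rm W[P]}-complete for Boolean circuits.
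\end{enumerate}
\end{theorem}
We also use the NP-hardness of CNF satisfiability and of Hitting Set, which is
weighted satisfiability of monotone CNF formulas with $k$ in the input
\cite{karp}.

Three conventions apply throughout. First, to {\em flip} an atom is to change
the sign of all its occurrences. This exchanges its two truth values and
preserves the shape of a formula. Second, the upper bounds of Theorem \ref{base}
also hold for ``at most $k$'': add $k$ new atoms $a$, with clauses
$a\vee\neg a$, and ask for exactly $k$ true atoms. Third, when we reduce from
weighted satisfiability over a set $X$ of atoms, we assume that $1\leq k<|X|$
and that no disjunction is empty. All other instances are decidable in
polynomial time.

\begin{lemma}\label{easy}
All entries marked {\rm P} in Tables \ref{t1}--\ref{t3} are correct.
\end{lemma}
Proof: The largest model of any program $P$ is $\At(P)$. This decides
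$\MM_\geq({\cal C})$ and $\MM'_\leq({\cal C})$. If $P$ is Horn, then $T_P$ is
monotone. Iterating it from $\emptyset$ gives the least model, which is also the
least supported model and the only stable model. Iterating it from $\At(P)$
gives the greatest supported model. Both iterations stabilize within $|\At(P)|$
steps. The sizes of these sets decide the remaining entries. \hfill$\Box$

\begin{lemma}\label{cnf}
Given a CNF formula $\Phi$ with atom set $X$, one can construct in polynomial
time a program $P_\Phi$ with atom set $X$ whose models are the models of $\Phi$
and the set $X$. All of them are supported. If $\Phi$ is antimonotone, then
$P_\Phi$ is Horn.
\end{lemma}
Proof: For a clause $C$, let $B_C$ be the body expressing $\neg C$. Take the
rules $x\lar x$ and $x\lar B_C$ for all $x\in X$ and all clauses $C$. Then
$T_{P_\Phi}(M)=M$ if $M$ satisfies $\Phi$, and $T_{P_\Phi}(M)=X$ otherwise.
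\hfill$\Box$

\medskip
The next two lemmas supply the upper bounds that need an argument.

\begin{lemma}\label{horn}
The problems $\MM_=(\HH)$ and $\SPM_=(\HH)$ are in {\rm W[1]}.
\end{lemma}
Proof: Consider a system of $m$ variables with finite nonempty domains, subject
to constraints on at most three variables each. Introduce an atom $a_{v,d}$ for
each variable $v$ and each value $d$ of $v$. Write a clause
$\neg a_{v,d}\vee\neg a_{v,d'}$ whenever $d\neq d'$, and a clause of at most
three negative literals for each tuple of values forbidden by a constraint. The
models with exactly $m$ true atoms correspond to the solutions of the system. By
Theorem \ref{base}(1), it suffices to reduce our problems to such systems, with
$m$ bounded in terms of $k$.

Let $P$ be a Horn program with atoms $1,\ldots,n$. Take variables
$x_0,\ldots,x_{k+1}$ with domain $\{0,\ldots,n+1\}$, subject to
$0=x_0<x_1<\cdots<x_{k+1}=n+1$. They describe a $k$-element set
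$M=\{x_1,\ldots,x_k\}$. For every set $S$ of atoms,
\begin{equation}\label{gap}
S\subseteq M\quad\Longleftrightarrow\quad
S\cap\{x_i+1,\ldots,x_{i+1}-1\}=\emptyset\ \mbox{ for } i=0,\ldots,k.
\end{equation}
So if $S$ is determined by the value of one variable, then $S\subseteq M$ is a
conjunction of ternary constraints.

Let $\cal S$ consist of $\emptyset$ and all subsets of those bodies that have at
most $k$ atoms. Thus $|{\cal S}|\leq 2^k|P|+1$. For each
$I\subseteq\{1,\ldots,k\}$ take a variable $y_I$ with domain
${\cal S}\cup\{\bot\}$. Require $y_\emptyset=\emptyset$ and, for $I\neq\emptyset$
and $i=\max I$, impose the ternary constraint
\[
y_I=\begin{cases}
y_{I\setminus\{i\}}\cup\{x_i\} & \mbox{if $y_{I\setminus\{i\}}\neq\bot$ and this
union is in $\cal S$,}\\
\bot & \mbox{otherwise.}
\end{cases}
\]
Since $\cal S$ is closed under subsets, $y_I$ equals $\{x_i\colon i\in I\}$ when
this set is in $\cal S$, and $\bot$ when it is not. Hence the bodies among the
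values $y_I$ are precisely the bodies true in $M$. With $\hd(\bot)=\emptyset$,
the set $M$ is therefore a model of $P$ if and only if $\hd(y_I)\subseteq M$ for
all $I$. We impose these conditions using (\ref{gap}).

For supported models, add variables $z_1,\ldots,z_k$ with domain $\cal S$.
Require $x_i\in\hd(z_i)$ and, again using (\ref{gap}), $z_i\subseteq M$. These
requirements can be met if and only if $M\subseteq T_P(M)$.

There are at most $2^k+2k+2$ variables, and the system can be written down in
time $2^{O(k)}$ times a polynomial in the size of $P$. \hfill$\Box$

\begin{lemma}\label{list}
Given a program $P$ and $\ell\geq0$, one can construct CNF formulas $\Phi_\ell$
and $\Psi_\ell$ over $\At(P)$ and some auxiliary atoms, in time polynomial in
$\ell$ and the size of $P$, such that:
\begin{enumerate}
\item every model of $\Phi_\ell$ (of $\Psi_\ell$) consists of a supported
(stable) model of $P$ and exactly $\ell$ auxiliary atoms;
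\item every supported (stable) model of $P$ of size at most $\ell$ extends to a
model of $\Phi_\ell$ (of $\Psi_\ell$);
\item every supported model of $P$ in which at most $\ell$ distinct bodies are
true extends to a model of $\Phi_\ell$.
\end{enumerate}
\end{lemma}
Proof: Let $B$ range over the bodies of $P$ and the empty body. For
$1\leq i\leq\ell$, the auxiliary atom $u_{i,B}$ says that $B$ is the $i$th entry
of a list. Put
\[
D(x,i)=\bigvee\{u_{j,B}\colon j<i,\ x\in\hd(B)\}.
\]
The formula $\Phi_\ell$ consists of $\pr(P)$, of clauses saying that for each
$i$ exactly one $u_{i,B}$ is true, and of the clauses
\begin{align}
u_{i,B}&\Rightarrow L &&\mbox{for each literal $L\in B$,}\label{true}\\
x&\Rightarrow D(x,\ell+1) &&\mbox{for each $x\in\At(P)$.}\label{cover}
\end{align}
The formula $\Psi_\ell$ has, in addition, the clauses
\begin{align}
u_{i,B}&\Rightarrow D(x,i) &&\mbox{for each positive literal $x\in B$.}
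\label{order}
\end{align}

A model of $\Phi_\ell$ amounts to a model $M$ of $P$ and a list
$B_1,\ldots,B_\ell$ of bodies true in $M$ with $M\subseteq\bigcup_i\hd(B_i)$. So
$M$ is supported. As $B_i$ is true in $M$, no rule with body $B_i$ is deleted in
forming $P^M$. If (\ref{order}) holds too, then induction on $i$ gives
$\hd(B_i)\subseteq\lm(P^M)$, and so $M\subseteq\lm(P^M)$. The reverse inclusion
holds because $M$ is a model of $P^M$. This proves part 1.

For part 2, list one supporting body for each atom of $M$. If $M$ is stable, use
the bodies of the rules that derive its atoms in $P^M$, in the order of
derivation, so that (\ref{order}) holds. For part 3, list all the bodies true in
$M$. In each case, fill the rest of the list with empty bodies. \hfill$\Box$

\medskip
We turn to the board. Let $X$ be a finite set and let $1\leq k<|X|$. The
elements of $X\times\{1,\ldots,k\}$ are {\em cells}; the cell $(x,s)$ lies in
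row $x$ and column $s$. Two distinct cells {\em attack} each other if they share
a row or a column. A {\em placement} is a set of $k$ pairwise non-attacking
cells. The sets of rows occupied by placements are exactly the $k$-element
subsets of $X$.

\begin{lemma}\label{rook}
Let $\Phi$ be a family of subsets of $X$, possibly empty. One can construct in
polynomial time purely negative programs $P_1$ and $P_2$, both with atom set
$V=(X\times\{1,\ldots,k\})\cup\Phi$, with the following property. The supported
models of $P_1$ are the placements whose set of rows meets every member of
$\Phi$, and those of $P_2$ are their complements in $V$.
\end{lemma}
Proof: For a cell $v$, let $N(v)$ be the set of cells attacking $v$. For
$C\in\Phi$, let $N(C)=\{C\}\cup(C\times\{1,\ldots,k\})$. Define
\[
P_1=\{v\lar\{\n(w)\colon w\in N(v)\}\colon v\in V\},\qquad
P_2=\{v\lar\n(w)\colon v\in V,\ w\in N(v)\}.
\]
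For $K\subseteq V$, both $T_{P_1}(K)=K$ and
$T_{P_2}(V\setminus K)=V\setminus K$ say that
\begin{equation}\label{kernel}
v\in K\ \Longleftrightarrow\ N(v)\cap K=\emptyset\qquad\mbox{for all $v\in V$.}
\end{equation}
For $v=C\in\Phi$, since $C\in N(C)$, this means that $C\notin K$ and that $K$
occupies a row in $C$. For the cells, it means that the cells in $K$ form a
maximal non-attacking set. Such maximal sets are exactly the placements: a
non-attacking set has at most $k$ cells, and one with fewer leaves a row and a
column free, whose common cell can be added. \hfill$\Box$

\medskip
We view a monotone CNF formula $\Phi$ as the family of its clauses. Then each of
$P_1$ and $P_2$ has a supported, equivalently stable, model if and only if
$\Phi$ has a model of size $k$. Every such model of $P_1$ has exactly $k$ true
atoms, and every such model of $P_2$ has exactly $k$ false atoms.

\section{The problems with $\Delta$ equal to ``$\geq$''}
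\label{geq}

After Lemma \ref{easy}, Table \ref{t1} has nine NP-complete entries and one
W[1]-complete entry left.

\begin{theorem}
For every fixed $k\geq0$ and for ${\cal C}\in\{\NN,\AL\}$, the problems
$\SPM_\geq({\cal C})$, $\SPM'_\geq({\cal C})$, $\STM_\geq({\cal C})$ and
$\STM'_\geq({\cal C})$ are {\rm NP}-complete. The problem $\MM'_\geq(\AL)$ is
{\rm NP}-complete for every fixed $k\geq1$, and trivial for $k=0$.
\end{theorem}
Proof: Membership in NP is clear. Lemma \ref{rook} reduces Hitting Set to the
existence of a supported, equivalently stable, model of a purely negative
program. So this existence problem is NP-hard, as is known from \cite{mt}. Add
to such a program $k$ pairs of rules $a_i\lar\n(b_i)$ and $b_i\lar\n(a_i)$ on
new atoms. This does not affect existence, and every supported model now has at
least $k$ true and at least $k$ false atoms. The first assertion follows.

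For the second, let $k\geq1$. Extend a given CNF formula by $k$ unit clauses
$\neg a_i$ on new atoms, and call the result $\Phi$. Every model of $\Phi$ has
at least $k$ false atoms. By Lemma \ref{cnf}, the program $P_\Phi$ has a model
with at least $k$ false atoms if and only if the given formula is satisfiable.
For $k=0$, the model $\At(P)$ always qualifies. \hfill$\Box$

\begin{theorem}\label{negmod}
The problems $\MM'_\geq(\NN)$ and $\MM'_=(\NN)$ are {\rm W[1]}-complete.
\end{theorem}
Proof: The formulas $\pr(P)$ with $P\in\NN$ are exactly the monotone CNF
formulas without empty clauses, since any atom of a clause can serve as the
head. Their models are closed under supersets, so the two problems have the same
answer. After flipping all atoms, both become weighted satisfiability of
antimonotone CNF formulas, which is W[1]-hard. As we may assume $k<|X|$, Lemma
\ref{cnf} reduces the latter problem to $\MM_=(\HH)$, which is in W[1] by Lemma
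\ref{horn}. \hfill$\Box$

\section{The case of small models}
\label{small}

Two theorems account for the remaining entries of Table \ref{t2}.

\begin{theorem}
The problems $\MM_=(\HH)$ and $\SPM_=(\HH)$ are {\rm W[1]}-complete.
\end{theorem}
Proof: Membership is Lemma \ref{horn}. For hardness, apply Lemma \ref{cnf} to an
antimonotone CNF formula $\Phi$. As $k<|X|$, the models and the supported models
of size $k$ of the Horn program $P_\Phi$ are just the models of size $k$ of
$\Phi$. \hfill$\Box$

\begin{theorem}
For ${\cal C}\in\{\NN,\AL\}$ and $\Delta\in\{\leq,=\}$, the problems
$\MM_\Delta({\cal C})$, $\SPM_\Delta({\cal C})$ and $\STM_\Delta({\cal C})$ are
{\rm W[2]}-complete.
\end{theorem}
Proof: The CNF formula $\pr(P)$ places $\MM_\Delta(\AL)$ in W[2]. By Lemma
\ref{list} with $\ell=k$, a program has a supported (stable) model $M$ with
$|M|\ \Delta\ k$ if and only if $\Phi_k$ (respectively, $\Psi_k$) has a model
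$M'$ with $|M'|\ \Delta\ 2k$. Thus all the problems are in W[2].

For hardness, take a monotone CNF formula $\Phi$. It equals $\pr(P)$ for some
$P\in\NN$. Since $k<|X|$, it has a model of size at most $k$ exactly when it has
one of size $k$. This handles $\MM_\Delta(\NN)$. The program $P_1$ of Lemma
\ref{rook} handles $\SPM_\Delta(\NN)$ and $\STM_\Delta(\NN)$. \hfill$\Box$

\section{The case of large models}
\label{large}

The entry $\MM'_=(\NN)$ of Table \ref{t3} was established in Theorem
\ref{negmod}. We take the others in order of increasing complexity.

\begin{theorem}
The problems $\MM'_=(\HH)$ and $\MM'_=(\AL)$ are {\rm W[2]}-complete.
\end{theorem}
Proof: For membership, flip all atoms of $\pr(P)$. For hardness, flip all atoms
of a monotone CNF formula and apply Lemma \ref{cnf}. The resulting program is
Horn, and its one possible extra model $X$ is irrelevant because $k\geq1$.
\hfill$\Box$

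\begin{theorem}
For $\Delta\in\{\leq,=\}$, the problems $\SPM'_\Delta(\NN)$ and
$\STM'_\Delta(\NN)$ are {\rm W[2]}-complete.
\end{theorem}
Proof: The two semantics agree on $\NN$, and the program $P_2$ of Lemma
\ref{rook} gives hardness. For membership, let $P\in\NN$. A body true in $M$
consists of negations of atoms outside $M$. So if at most $k$ atoms are false,
then at most $2^k$ distinct bodies are true. Take $\Phi_\ell$ from Lemma
\ref{list} with $\ell=2^k$, and flip the atoms of $\At(P)$ only. By parts 1 and
3 of that lemma, the resulting CNF formula has a model $M'$ with
$|M'|\ \Delta\ (k+2^k)$ if and only if $(P,k)$ is a positive instance.
\hfill$\Box$

\medskip
The last two theorems use the board without clauses.

\begin{lemma}\label{select}
For $1\leq k<|X|$, one can construct in polynomial time a program $R$ with
$X\subseteq\At(R)$ whose supported and stable models coincide. Each of them has
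exactly $2k$ false atoms, $k$ of which lie in $X$. Every $k$-element subset of
$X$ arises in this way.
\end{lemma}
Proof: Take $P_2$ from Lemma \ref{rook} with $\Phi=\emptyset$, and add the rules
$x\lar(x,1),\ldots,(x,k)$ for $x\in X$. A set is a supported model exactly when
its false atoms are the cells of a placement and the rows they occupy. Such a
set is stable: the facts of its reduct are the true cells, and the added rules
then derive precisely the unoccupied rows. \hfill$\Box$

\begin{theorem}
The problems $\SPM'_=(\HH)$, $\SPM'_\leq(\AL)$ and $\SPM'_=(\AL)$ are
{\rm W[3]}-complete.
\end{theorem}
Proof: The supported models of $P$ are the models of the 3-normalized formula
\[
\pr(P)\wedge\bigwedge_{x\in\At(P)}\Bigl(\neg x\vee
\bigvee_{(x\lar B)\in P}\ \bigwedge B\Bigr).
\]
Flipping all atoms gives membership.

By Theorem \ref{base}(3) and flipping, it is W[3]-hard to decide whether a
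formula $\Phi=\bigwedge_i\bigvee_j\bigwedge B_{i,j}$, with all
$B_{i,j}\subseteq X$, has a model with exactly $k$ false atoms. Using new atoms
$f_{i,q}$, let $E$ consist of the rules
\[
f_{i,q}\lar B_{i,j}\qquad\mbox{for all $i$, $j$ and $q=0,\ldots,k$.}
\]
Let $Q$ be either $\{x\lar x\colon x\in X\}$ or $R$. The supported models of
$Q\cup E$ are obtained by taking a supported model $M$ of $Q$ and adding those
$f_{i,q}$ for which $M$ satisfies the $i$th conjunct of $\Phi$. Each violated
conjunct thus contributes $k+1$ false atoms.

With the first choice of $Q$, the program is Horn and $M$ is an arbitrary subset
of $X$. So there is a supported model with exactly $k$ false atoms if and only
if $\Phi$ has a model with exactly $k$ false atoms. With $Q=R$, Lemma
\ref{select} shows that the same condition on $\Phi$ is equivalent to the
existence of a supported model with at most $2k$, or with exactly $2k$, false
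atoms. \hfill$\Box$

\begin{theorem}
The problems $\STM'_\leq(\AL)$ and $\STM'_=(\AL)$ are {\rm W[P]}-complete. In
particular, they are {\rm W[3]}-hard.
\end{theorem}
Proof: Stability can be tested in polynomial time. Hence one can build in
polynomial time a circuit, with one input for each atom of $P$, that accepts
exactly the stable models of $P$. Flipping its inputs gives membership.

By Theorem \ref{base}(4) and flipping, it is W[P]-hard to decide whether a
circuit $\Gamma$ with input set $X$ accepts a set with exactly $k$ false atoms.
By De Morgan's laws, we may assume that each gate is a literal over $X$, a
conjunction or a disjunction. Regard the gates as new atoms, and let $o$ be the
output gate. Extend $R$ to a program $P$ by the {\em evaluation rules}
\[
\begin{array}{ll}
g\lar x\ \mbox{ or }\ g\lar\n(x) & \mbox{if $g$ is the literal $x$ or $\neg x$,
respectively,}\\
g\lar g_1,\ldots,g_d & \mbox{if $g=g_1\wedge\cdots\wedge g_d$,}\\
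g\lar g_j\ \ (1\leq j\leq d) & \mbox{if $g=g_1\vee\cdots\vee g_d$,}
\end{array}
\]
and by the rules $g\lar o$ for all gates $g\neq o$.

Suppose that $\Gamma$ accepts a set with exactly $k$ false atoms. By Lemma
\ref{select}, this set is $M_0\cap X$ for a stable model $M_0$ of $R$. Let $M$
consist of $M_0$ and all gates. Among the atoms of $R$, the reduct $P^M$ derives
exactly $M_0$. It then derives the gates that evaluate to true, including $o$,
and finally all gates. So $M$ is stable and has exactly $2k$ false atoms.

Conversely, let $M$ be a stable model of $P$ with at most $2k$ false atoms. Then
$M\cap\At(R)$ is a supported model of $R$, which already has $2k$ false atoms,
$k$ of them in $X$. Hence $o\in M=\lm(P^M)$. In a derivation of $o$ from $P^M$,
no rule $g\lar o$ can be used before $o$ is first obtained. Up to that point,
gates are derived by evaluation rules only. By induction, each gate so derived,
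including $o$, evaluates to true on $M\cap X$. Thus $\Gamma$ accepts a set with
exactly $k$ false atoms. \hfill$\Box$

\medskip
All entries of the three tables have now been established, and Theorem
\ref{main} follows.

\end{document}
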